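# Breathing Mixtures of Bose-Einstein Condensates: Exact Phase Collapse and the Role of Energy Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the collapse of the relative phase of two interacting condensates that oscillate with a macroscopic amplitude. Starting from the $N$-body Schrödinger equation in the mean-field scaling, at fixed coupling and with all modes retained, we prove a formula for the one-body density matrix on the whole collapse time scale $t\sim\sqrt N$. It holds for periodic mean-field solutions that are linearly stable and free of low-order resonances. Each harmonic of the interference signal decays as a Gaussian. Its squared decay rate is the Hartree-Fock value of Sinatra and Castin plus a term of the same order in $N$, due to energy fluctuations. We verify all the hypotheses for a mixture in a continuous trap, where the Hartree-Fock method can overestimate the coherence time by an arbitrarily large factor.

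## I. Introduction

Interactions destroy the relative phase of two condensates even at zero temperature. In Ramsey experiments [1], the pulse that creates the second condensate also sets the clouds in motion, so the phase has to be followed far from a steady state. The standard treatment is that of Sinatra and Castin [2], later extended to spin squeezing [3]. It evolves each Fock component of the initial state in the Hartree-Fock approximation and predicts a Gaussian collapse at times of order $\sqrt N$.

Later work leaves two difficulties.

1. The ansatz is not controlled. Sørensen's Bogoliubov theory [4] retains the other modes and shows that they affect the collapse. However, it drops terms of order $N^{-1/2}$, which are not small over a time $\sqrt N$.
2. The general theorems on mean-field dynamics [5–7] have errors growing exponentially with time, and reach only $t\sim\log N$. Longer times are known for dispersing solutions [8]. For a stationary homogeneous gas the error is $O(t/\sqrt N)$ [9], which stops short of the collapse. Wave packets on stable periodic orbits have been followed for long times with finitely many degrees of freedom [10].

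In this paper we reach the collapse time for a confined, macroscopically moving mixture with infinitely many modes, and we find that the formula of [2] must be corrected at leading order. The mechanism has precedents: fluctuations of the amplitude dephase a collective mode [11], and thermal fluctuations of the energy spread the condensate phase [12]. What we add is the exact collapse law for a breathing mixture and its proof.

Section II presents the result, which is proved in Section III. Section IV applies it to a continuous trap, and Section V to pulse-prepared mixtures with contact interactions on a grid.

## II. General method

In this section we define the model and the class of mean-field solutions considered. We then give the general result, Eq. (6), and the collapse law, Eqs. (7) and (8).

### A. Considered experiment and model

We set $\hbar=1$. The one-body space is $\mathfrak h=L^2(\Lambda)\otimes\mathbb C^2$, where $\Lambda$ is a region of $\mathbb R^d$ or a grid, and the internal states are $\varepsilon=a,b$. The Hamiltonian is

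$$
H=d\Gamma(h)+\frac1{2N}\sum_{\varepsilon,\varepsilon'}\iint V_{\varepsilon\varepsilon'}(r,r')\,\hat\psi^\dagger_\varepsilon(r)\hat\psi^\dagger_{\varepsilon'}(r')\hat\psi_{\varepsilon'}(r')\hat\psi_\varepsilon(r). \tag{1}
$$

Here $d\Gamma$ denotes second quantization and $h=h_a\oplus h_b$ is self-adjoint and bounded below. The interaction $V$ is real, symmetric, bounded and independent of $N$. The mean-field equations are

$$
i\dot\phi_\varepsilon=\Big[h_\varepsilon+\sum_{\varepsilon'}\int V_{\varepsilon\varepsilon'}(r,r')|\phi_{\varepsilon'}(r')|^2dr'\Big]\phi_\varepsilon,\qquad \|\phi\|=1. \tag{2}
$$

We write $\phi=\phi(0)$. The fluctuations around $\phi$ are extracted by a map $\mathcal U_\phi$, in one of two ways.

- **(a) Exactly $N$ atoms.** $\mathcal U_\phi$ sends $\sum_k\phi^{\otimes(N-k)}\otimes_s\chi_k$, with each $\chi_k$ built from orbitals orthogonal to $\phi$, to the vector $(\chi_0,\dots,\chi_N)$ of the Fock space over $\phi^\perp$ [13].
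- **(b) Fluctuating atom number.** $\mathcal U_\phi=\exp[\sqrt N(a(\phi)-a^\dagger(\phi))]$, and we require $\langle\hat N\rangle/N\to1$.

The normalized initial states are assumed to satisfy

$$
\mathcal U_\phi\Psi_N\to\Xi\quad\text{in norm}. \tag{3}
$$

For the phase state $\phi^{\otimes N}$, $\Xi$ is the vacuum. Condition (3) also covers an instantaneous pulse applied to an interacting ground state whose excitation vector converges to the Gaussian Bogoliubov vacuum. This convergence is proved in [13] for condensation in a unique, nondegenerate mean-field minimizer.

A second pulse at time $t$ measures $\langle\hat\psi_b^\dagger(r)\hat\psi_a(r)\rangle$. We compute the full one-body density matrix, defined by $\mathrm{Tr}[A\gamma_N(t)]=\langle d\Gamma(A)\rangle_t/N$.

### B. Stable breathing solutions

Equation (2) conserves $I=(n_a,n_b,e)$, where $n_\varepsilon=\|\phi_\varepsilon\|^2$ and $e$ is the mean-field energy per atom. These quantities generate commuting flows. For $s=(s_a,s_b,s_e)$, the map $G^s$ evolves for a time $s_e$ and multiplies component $\varepsilon$ by $e^{-is_\varepsilon}$. Its generators at $\phi$ are

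$$
\xi_a=-i(\phi_a,0),\qquad \xi_b=-i(0,\phi_b),\qquad \xi_e=\dot\phi(0).
$$

With the symplectic form $\sigma(y,y')=2\,\mathrm{Im}\langle y,y'\rangle$, one has $dI_j=\sigma(\xi_j,\cdot)$. We make three hypotheses, all on the mean-field equation.

**(H1) Periodicity.** The solution is $C^2$ in $\mathfrak h$ and $C^1$ in $D(h)$, the $\xi_j$ are linearly independent over $\mathbb R$, and
$$\phi_\varepsilon(t+T)=e^{-i\omega_\varepsilon T}\phi_\varepsilon(t).$$
Thus $G^S\phi=\phi$ for $S=T(-\omega_a,-\omega_b,1)$. Let $\mathcal M$ be the derivative of $G^S$ at $\phi$.

**(H2) Linear stability.** There are vectors $\eta_j,u_k,v_k\in D(h)$, with $\sum_k(\|v_k\|^2+\|hv_k\|^2)<\infty$, such that

$$
y=\sum_{j}(q_j\xi_j+p_j\eta_j)+\sum_k(b_ku_k+b_k^*v_k) \tag{4}
$$

is an isomorphism of $\mathbb R^6\oplus\ell^2$ onto $\mathfrak h$. In these coordinates $\sigma=q\cdot p'-p\cdot q'+2\,\mathrm{Im}\sum_k b_k^*b_k'$, and

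$$
\mathcal M:\ (q,p,b_k)\mapsto(q+TKp,\ p,\ e^{-i\nu_k}b_k), \tag{5}
$$

with real $\nu_k$ and a real symmetric $3\times3$ matrix $K$.

**(H3) No low-order resonance.** Each value $e^{-i\nu_k}$ occurs finitely often. For all $k,l,m$, distinct or not, $\nu_k+\nu_l$ and $\nu_k+\nu_l\pm\nu_m$ lie outside $2\pi\mathbb Z$.

No Diophantine condition is needed. If the orbit belongs to a smooth family labelled by $I$, differentiating $G^{S(I)}\phi(I)=\phi(I)$ gives $TK=-\partial S/\partial I$.

### C. Phase collapse for a breathing mixture

The operators $\hat I=(\hat N_a,\hat N_b,H)$ commute. We set $\kappa=N^{-1/2}$ and $X=\kappa(\hat I-NI)$.

**Theorem.** *Assume (3) and (H1)–(H3). Then $X$ converges in law to a random vector $p$, and for every $\tau_0>0$*

$$
\lim_{N\to\infty}\ \sup_{0\le t\le\tau_0\sqrt N}\ \mathrm{Tr}\Big|\gamma_N(t)-\mathbb E\big[\,|\phi^p(t)\rangle\langle\phi^p(t)|\,\big]\Big|=0,
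\qquad \phi^p(t)=G^{\,tKp/\sqrt N}\phi(t). \tag{6}
$$

To obtain the interference term, expand

$$
\phi_a(r,t)\phi_b^*(r,t)=\sum_{\ell\in\mathbb Z}C_\ell(r)e^{-i\varpi_\ell t},\qquad \varpi_\ell=\omega_a-\omega_b+2\pi\ell/T .
$$

The series converges absolutely in $L^1$ by (H1). The flow $G^s$ multiplies harmonic $\ell$ by $e^{-i(s_a-s_b+\varpi_\ell s_e)}$. We therefore define
$$\nabla\varpi_\ell=(\partial_a\varpi_\ell,\partial_b\varpi_\ell,\partial_e\varpi_\ell):=K(1,-1,\varpi_\ell)^{\mathsf T}.$$
For a smooth family, this is the gradient of $\varpi_\ell$ with respect to $I$.

If $\Xi$ is a centred Gaussian state, $p$ is a centred Gaussian vector, and (6) gives

$$
\frac{\langle\hat\psi_b^\dagger\hat\psi_a\rangle(r,t)}N=\sum_\ell C_\ell(r)\,e^{-i\varpi_\ell t}\,e^{-\Gamma_\ell^2t^2/2N}+o(1),
\qquad \Gamma_\ell^2=\mathrm{Var}(p\cdot\nabla\varpi_\ell). \tag{7}
$$

The error tends to zero in $L^1(dr)$, uniformly for $t\le\tau_0\sqrt N$. Fluctuations of the total atom number enter through $p_a+p_b$.

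### D. Effect of energy fluctuations and comparison with previous treatments

Consider the phase state. Write $i\dot\phi_\varepsilon(0)=\mu_\varepsilon\phi_\varepsilon+\zeta_\varepsilon$ with $\zeta_\varepsilon\perp\phi_\varepsilon$. Equation (9) below gives $p_b=-p_a$, $\mathrm{Var}\,p_a=n_an_b$, and

$$
p_e=\mu_ap_a+\mu_bp_b+Z .
$$

The variable $Z$ is independent of $p_a$ and has variance $\Delta^2=\|\zeta\|^2>0$. Hence

$$
\boxed{\ \Gamma_\ell^2=n_an_b\big[(\partial_a-\partial_b+(\mu_a-\mu_b)\partial_e)\varpi_\ell\big]^2+\Delta^2(\partial_e\varpi_\ell)^2\ } \tag{8}
$$

For a pulsed interacting ground state, $p_a$ and $Z$ still involve independent modes, so only the value of $\Delta>0$ changes.

Sinatra and Castin linearize the mean-field evolution with respect to $N_a$ and $N_b$. Their initial deviation $y_\varepsilon=\phi_\varepsilon\,\delta N_\varepsilon/(2Nn_\varepsilon)$ has the coordinates
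$$p=(\delta N_a,\ \delta N_b,\ \mu_a\delta N_a+\mu_b\delta N_b)/N .$$
By (5) it evolves into $t\sum_j(Kp)_j\xi_j(t)$ plus a bounded term. This is the drift in (6) with $Z=0$, so their method retains only the first term of (8). When one harmonic dominates, that term is their damping factor $\exp(-2Nn_an_b\chi_d^2)$.

The second term arises because a moving condensate has energy variance $N\Delta^2$ even at fixed $N_a$ and $N_b$. It is of the same order in $N$ as the first, and it can only shorten the coherence. It vanishes for $\ell=0$ along a family of periodic breathe-together solutions [2], since there $\omega_a=\omega_b$ at every energy.

## III. Evolution of the many-body state up to the collapse time

In this section we prove the theorem. We factor the evolution into a function of the conserved operators $\hat I$ and a power of a return operator. The return operator keeps the state condensed for $O(\sqrt N)$ periods, and the other factor produces the dephasing.

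### A. Expansion around the orbit

We transport all operators by $\mathcal U_\phi$. Since $\sum_k\|v_k\|^2<\infty$, Shale's theorem [14] implements (4) unitarily. Fock space becomes $L^2(dp)\otimes\mathcal F(\ell^2)$, and

$$
P_j=i[a^\dagger(\xi_j)-a(\xi_j)] \tag{9}
$$

is multiplication by $p_j$.

In case (a), all vectors in (4) and (9) are projected on $\phi^\perp$. This projection identifies $\{y:p_a+p_b=0\}/\mathbb R(\xi_a+\xi_b)$ symplectically with $\phi^\perp$. The variable $p$ then ranges over a plane, and the proof is otherwise the same.

Let $\mathcal D$ be the span of the vectors $g(p)|n\rangle$, where $g\in C_c^\infty$ and $|n\rangle$ is an occupation state of the modes $b_k$ with finitely many quanta. The following lemma is proved in Appendix A.

**Lemma 1.** *For fixed $s$, the operator $U_N(s)=\mathcal U_{G^s\phi}\,e^{-is\cdot\hat I}\,\mathcal U_\phi^\dagger$ converges strongly, up to a phase, to a Bogoliubov unitary $U(s)$ implementing $dG^s$. On $\mathcal D$,*

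$$
U_N(s)=U(s)[1-i\kappa C(s)]+o(\kappa),\qquad X_j=P_j+\kappa D_j+O(\kappa^2), \tag{10}
$$

*where $C$ and $D_j$ are polynomials in the fields of degree at most three and two. On $g(p)|n\rangle$, the vectors $\kappa^{-1}(U_N-U)g|n\rangle$ and $\kappa^{-1}(X_j-P_j)g|n\rangle$ are bounded by a Schwartz seminorm of $g$, uniformly in $N$.*

Two unitaries implementing the same symplectic map differ by a phase. By (5), we may therefore choose the phase so that

$$
U(S)=e^{-iTp\cdot Kp/2}\,\Theta,\qquad \Theta=e^{-i\sum_k\nu_kb_k^\dagger b_k}.
$$

### B. The return operator

Fix $R>0$ and a real $f\in C_c^\infty(\mathbb R^3)$ equal to $p\cdot Kp/2$ for $|p|\le R$. Define

$$
M_N=U_N(S)\,e^{iTf(X)} .
$$

Because $G^S\phi=\phi$, this unitary is a function of $\hat I$, so it commutes exactly with $X$.

**Lemma 2.** *Let $\Phi=g(p)|n\rangle$, with $g$ smooth and compactly supported in $|p|<R$, and let $\Theta|n\rangle=z|n\rangle$. There are a finite-dimensional space $\mathcal E\ni|n\rangle$ and a smooth Hermitian matrix $c(p)$ on $\mathcal E$ such that, for every $\tau_1$,*

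$$
\sup_{0\le m\kappa\le\tau_1}\big\|M_N^m\Phi-z^me^{-im\kappa c(p)}\Phi\big\|\to0 . \tag{11}
$$

*Proof. Step 1: first-order expansion.* On $\mathcal D$, Duhamel's formula reads

$$
e^{iy\cdot X}-e^{iy\cdot P}=i\int_0^1e^{i(1-\theta)y\cdot X}\,y\cdot(X-P)\,e^{i\theta y\cdot P}d\theta .
$$

By (10), $e^{iy\cdot X}\to e^{iy\cdot P}$ strongly, which proves that $X$ converges in law. Inserting this limit in the integral gives
$$e^{iy\cdot X}=e^{iy\cdot P}+\kappa E_y+o(\kappa)\quad\text{on }\mathcal D .$$
Here $E_y$ is $e^{iy\cdot P}$ times a polynomial in $y$ whose coefficients are at most quadratic in the fields. The errors grow at most polynomially in $y$, so we can integrate against the Fourier transform of $e^{iTf}-1\in C_c^\infty$.

Such expansions can be multiplied. Indeed,
$$A_NB_N-AB=A_N(B_N-B)+(A_N-A)B,$$
and the limits $B$ that occur preserve $\mathcal D$. We obtain

$$
M_N\to M_0\ \text{strongly},\qquad M_N=M_0+\kappa M'+o(\kappa)\ \text{on }\mathcal D .
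$$

On the subspace $\mathcal F_R$ of states supported in $|p|\le R$, one has $M_0=\Theta$. Each matrix element $\langle n'|M'|n''\rangle$ is a differential operator in $p$ with smooth coefficients, and it vanishes if $\sum_k|n_k'-n_k''|>3$.

*Step 2: the resonant part.* Let $\Pi$ project on $\ker(\Theta-z)$. Let $\mathcal E$ be spanned by the occupation states having the same number of quanta as $|n\rangle$ in each degenerate level of the multipliers $e^{-i\nu_k}$.

By (H3), $\mathcal E$ is finite-dimensional. Also by (H3), a change of at most three quanta that preserves $z$ can only move one quantum within a level. Thus $\Pi M'$ preserves $C_c^\infty(|p|<R)\otimes\mathcal E$. On this space we write $\Pi M'=-izc$.

Expand the identity $M_Ne^{iy\cdot X}=e^{iy\cdot X}M_N$ to first order on a vector $\Phi'$ of this space:

$$
M'e^{iy\cdot P}\Phi'+\Theta E_y\Phi'=zE_y\Phi'+e^{iy\cdot P}M'\Phi' .
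$$

Applying $\Pi$ cancels the terms containing $E_y$. So the differential operator $c$ commutes with every $e^{iy\cdot p}$, and is therefore multiplication by a smooth matrix $c(p)$. Expanding the unitarity of $M_N$ to first order shows that $c(p)$ is Hermitian.

*Step 3: the nonresonant part.* Put $\Phi(\tau)=e^{-i\tau c(p)}\Phi$. This is a smooth curve of test functions with fixed support. By the seminorm bounds, uniformly for $\tau\le\tau_1$,

$$
M_N\Phi(\tau)-z\Phi(\tau+\kappa)=\kappa\varrho(\tau)+o(\kappa),\qquad \varrho(\tau)=(1-\Pi)M'\Phi(\tau).
$$

The continuous curve $\varrho$ lies in $\mathcal F_R$ and is orthogonal to $\ker(\Theta-z)$. It therefore lies in the closure of $(\Theta-z)\mathcal F_R$. Given $\delta>0$, choose a continuous piecewise linear curve $\Upsilon(\tau)\in\mathcal F_R$ with
$$\|(\Theta-z)\Upsilon(\tau)+\varrho(\tau)\|\le\delta .$$

Since $M_N\to M_0$ uniformly on compact sets, $\tilde\Phi=\Phi+\kappa\Upsilon$ satisfies

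$$
\|M_N\tilde\Phi(\tau)-z\tilde\Phi(\tau+\kappa)\|\le\kappa\delta+o(\kappa).
$$

Summing over at most $\tau_1/\kappa$ steps bounds the left side of (11) by $\tau_1\delta+o(1)$. As $\delta$ is arbitrary, the lemma follows. ∎

### C. Dephasing

It suffices to treat an arbitrary sequence of times $t=t_N\le\tau_0\sqrt N$. Let $A$ be a finite sum of operators $|y\rangle\langle y'|$ with $y,y'\in D(h)$, and put

$$
\hat A=N^{-1}d\Gamma(A)\,\mathbf 1_{\hat N\le2N},\qquad
\hat A(s)=e^{is\cdot\hat I}\hat Ae^{-is\cdot\hat I},\qquad
\alpha(s)=\langle G^s\phi,AG^s\phi\rangle .
$$

The cutoff changes the expectation by $o(1)$, because $\hat N$ is conserved and $\hat N/N\to1$ both in probability and in mean. The operators $\hat A$ and $[\hat I_j,\hat A]$ are bounded uniformly in $N$. Hence $\hat A(s)$ is uniformly Lipschitz in norm, and $\alpha(s)$ is Lipschitz too.

Since $\hat A$ is bounded, we may assume by density that $\Xi\in\mathcal D$. We choose $R$ so that the support of $\Xi$ lies in $|p|<R$.

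Let $m=\lfloor t/T\rfloor$ and $s_t=(0,0,t)-mS$. Up to a phase,

$$
e^{-iHt}=e^{-is_t\cdot\hat I}\,e^{-iF(\hat I)}\,M_N^m,\qquad F(\hat I)=mTf(X). \tag{12}
$$

We have $G^{s_t}\phi=\phi(t)$, and $s_t$ is bounded once its first two components are reduced modulo $2\pi$. Moreover $\nabla F=O(1)$ and $\nabla^2F=O(\kappa)$.

By Lemma 2, the distance from $\Phi_N=M_N^m\,\mathcal U_\phi\Psi_N$ to a fixed compact set tends to zero. In the frame of $G^s\phi$, the operator $\hat A$ converges strongly to the number $\alpha(s)$. Lemma 1 then gives, for every fixed $s$,

$$
\|(\hat A(s)-\alpha(s))\Phi_N\|\to0 . \tag{13}
$$

We now localize in $\hat I$ on the scale $L=N^{1/6}$. Take a real $\chi\in C_c^\infty(\mathbb R^3)$ with $\int\chi^2=1$, and set $\chi_y=L^{-3/2}\chi((\hat I-y)/L)$. For any bounded $B$, Plancherel's formula gives

$$
\int\chi_yB\chi_y\,dy=\int\frac{|\hat\chi(s)|^2}{(2\pi)^3}\,e^{is\cdot\hat I/L}Be^{-is\cdot\hat I/L}\,ds. \tag{14}
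$$

This equals $B+O(1/L)$ when the commutators $[\hat I_j,B]$ are uniformly bounded. On the support of $\chi_y$, the function $F$ equals its first-order Taylor polynomial at $y$ up to $O(\kappa L^2)$. Using (12) and (14),

$$
\langle\hat A\rangle_t=\int\big\langle\chi_y\Phi_N,\ \hat A(s_t+\nabla F(y))\,\chi_y\Phi_N\big\rangle\,dy+O(N^{-1/6}). \tag{15}
$$

The argument $s_t+\nabla F(y)$ stays in a bounded set. Replace it by the nearest point $s_i$ of a finite $\delta$-net, at a cost $O(\delta)$. For $B_i=\hat A(s_i)-\alpha(s_i)$ and any measurable set $Y$, the Cauchy-Schwarz inequality and (14) give

$$
\Big|\int_Y\langle\chi_y\Phi_N,B_i\chi_y\Phi_N\rangle dy\Big|^2\le\int\|B_i\chi_y\Phi_N\|^2dy=\|B_i\Phi_N\|^2+O(1/L).
$$

This tends to zero by (13). We may thus replace $\hat A$ by $\alpha$ in (15), and obtain

$$
\langle\hat A\rangle_t=\big\langle\Phi_N,\ \alpha\big(s_t+mT\kappa\nabla f(X)\big)\Phi_N\big\rangle+o(1).
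$$

Since $M_N$ commutes with $X$, the last expectation can be taken in the initial state. There $X\to p$ in law, and $\nabla f(p)=Kp$ almost surely. The functions of $X$ involved are uniformly bounded and uniformly Lipschitz. Therefore

$$
\mathrm{Tr}[A\gamma_N(t)]=\mathbb E\,\alpha(s_t+t\kappa Kp)+o(1).
$$

The averaged projectors in (6) have trace one and lie in a trace-norm compact set, because $\{G^s\phi\}$ is compact. Along any subsequence on which they converge, $\gamma_N(t)$ converges weakly to the same limit, and its trace tends to one. For positive operators this implies convergence in trace norm, which proves (6). ∎

## IV. Application to a mixture in a continuous trap

We now construct oscillations of order-one amplitude that satisfy all the hypotheses, and evaluate both terms of (8).

### A. Description of the solution

Take $\Lambda=\mathbb R$ and
$$V_{\varepsilon\varepsilon'}=\lambda g_{\varepsilon\varepsilon'}e^{-(r-r')^2},$$
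where the matrix $g$ is positive definite with positive entries.

The traps are Darboux transforms of the unit-frequency oscillator [15]. Let $y_1$ be an even and $y_0$ an odd solution of the oscillator equation, at energies $\epsilon_0<\epsilon_1<1/2$. Then:

- the potential $r^2/2-(\ln y_1)''$ has the oscillator spectrum plus the level $\epsilon_1$;
- the potential $r^2/2-(\ln|y_1y_0'-y_1'y_0|)''$ has the oscillator spectrum plus both levels.

The added terms equal a constant plus $O(r^{-2})$, locally uniformly in the energies. They therefore depend continuously on the energies in the supremum norm. After adding constants, we have traps with

$$
\mathrm{spec}\,h_a=\{0\}\cup(c_a+\mathbb N_0),\qquad \mathrm{spec}\,h_b=\{0,E\}\cup(c_b+\mathbb N_0),
$$

where $c_a=9/8$, $c_b=11/8$, and $E$ is close to 1. Trap $a$ may be displaced by any distance $r_0$. We call $w_a,w_0,w_1$ the real eigenfunctions of the three levels below the ladders.

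**Proposition 1.** *Fix $n_a,n_0,n_1>0$ with sum 1. For every sufficiently small $\lambda>0$ there is $E=1+O(\lambda)$ for which (2) has a solution satisfying (H1)–(H3), with $T=2\pi$, $\omega_\varepsilon=O(\lambda)$ and*

$$
\phi_a=e^{-i\omega_at}\big[\sqrt{n_a}\,w_a+O(\lambda)\big],\qquad
\phi_b=e^{-i\omega_bt}\big[\sqrt{n_0}\,w_0+\sqrt{n_1}\,w_1e^{-it}+O(\lambda)\big].
$$

The coupling $\lambda$ remains fixed when $N\to\infty$.

*Proof of existence.* Write $\phi_\varepsilon=e^{-i\omega_\varepsilon t}\tilde\phi_\varepsilon$, with $\tilde\phi$ in the space of $2\pi$-periodic $H^3$ functions with values in $\mathfrak h$ and real Fourier coefficients. Equation (2) becomes

$$
(h-\omega-i\partial_t)\tilde\phi=-\lambda\,\mathsf N(\tilde\phi),
$$

where $\mathsf N$ is a smooth cubic map of this space.

Decompose $\tilde\phi=(1-\|\phi'\|^2)^{1/2}\tilde\phi^{(0)}+\phi'$. Here $\tilde\phi^{(0)}$ is the leading term in the proposition, $\phi'$ is orthogonal to $w_a$, $w_0$ and $w_1e^{-it}$, and the norm is averaged over time. On this orthogonal complement, $h-\omega-i\partial_t$ has an inverse of norm at most 16 when $\omega$ and $E-1$ are small.

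The projections of the equation on the three resonant vectors state that

$$
\omega_a,\qquad\omega_b,\qquad\omega_b+1-E \tag{16}
$$

are each equal to $\lambda$ times a bounded Lipschitz function of $\phi'$. The complementary equation and the first two of these form a contraction for $(\phi',\omega_a,\omega_b)$. Its fixed point is $O(\lambda)$ and is continuous in $E$. The intermediate value theorem then solves the third equation.

The norm is conserved, so $\|\phi(t)\|=1$. Since $\tilde\phi\in H^3$ and $h\tilde\phi\in H^2$, the regularity in (H1) holds. The $\xi_j$ are independent because they are so at $\lambda=0$. Hypotheses (H2) and (H3) are proved in Appendix B. ∎

### B. Phase dynamics

The time-averaged interaction energy of the three modes is $\frac\lambda2\sum_{i,j}J_{ij}n_in_j$, with $i,j\in\{a,0,1\}$. With the notation $(F,F')=\iint F(r)e^{-(r-r')^2}F'(r')$,

$$
J_{aa}=g_{aa}(w_a^2,w_a^2),\qquad J_{aj}=g_{ab}(w_a^2,w_j^2),\qquad J_{jj}=g_{bb}(w_j^2,w_j^2)\qquad(j=0,1),
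$$
$$
J_{01}=g_{bb}\big[(w_0^2,w_1^2)+(w_0w_1,w_0w_1)\big].
$$

The span of the $\xi_j,\eta_j$ lies within $O(\lambda)$ of the complex span of the three modes, on which the unperturbed monodromy is the identity. Up to $O(\lambda^2)$, the form $\sigma(y',(\mathcal M-1)y)$ is therefore given by the first Dyson term restricted to these modes. That term is the linearized flow of the averaged energy.

In this flow the phase of mode $i$ drifts at the rate $\lambda\sum_jJ_{ij}\delta n_j$, the other terms being cancelled by the three equations for (16). To leading order $I=(n_a,n_0+n_1,n_1)$, so $\Delta^2=n_0n_1/n_b$. Put $x_i=J_{ai}-J_{0i}$. For the harmonic $C_0\simeq\sqrt{n_an_0}\,w_aw_0$, Eq. (8) becomes

$$
\Gamma_0^2=\lambda^2\left[n_an_b\Big(x_a-\frac{n_0x_0+n_1x_1}{n_b}\Big)^2+\frac{n_0n_1}{n_b}(x_1-x_0)^2\right]+o(\lambda^2). \tag{17}
$$

The difference
$$x_1-x_0=g_{ab}(w_a^2,\,w_1^2-w_0^2)-J_{01}+J_{00}$$
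is analytic in the displacement $r_0$. Its first term tends to zero at infinity. That term is not identically zero, since its Fourier transform is a product of nonzero analytic functions. Hence $x_1\ne x_0$ outside a discrete set of displacements.

The term missed by the Hartree-Fock method is thus nonzero, and it has the same order in $\lambda$ as the term retained. Their ratio becomes arbitrarily large when $n_a$ is chosen small.

## V. Case of contact interactions on a grid

The preceding example starts with different orbitals for $a$ and $b$. We now treat a pulse that leaves both components in the same orbital, with no assumption of weak coupling.

Consider a finite connected grid, with $h_\varepsilon=-\frac12\nabla^2+U_\varepsilon$ and $V_{\varepsilon\varepsilon'}=g_{\varepsilon\varepsilon'}\delta_{rr'}$, where $g$ is positive definite. At fixed populations, the energy is strictly convex in the densities $\rho_\varepsilon$. Choose the traps so that both components of its minimizer have the same positive profile. Let $\Omega_1,\Omega_2,\dots$ be its Bogoliubov frequencies, in any order.

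**Proposition 2.** *Suppose that the numbers $2\pi\Omega_k/\Omega_1$, $k\ge2$, satisfy (H3). Then, for each sufficiently small amplitude, there are nearby traps with a solution satisfying (H1)–(H3) that is prepared from a one-component ground state by a pulse and a simultaneous change of trap.*

On two sites, the assumption only excludes a discrete set of values of $\Omega_2/\Omega_1$.

*Proof.* Reduce (2) by its two phase symmetries. The reduced flow is reversible under complex conjugation, and no other frequency is an integer multiple of $\Omega_1$. The reversible Lyapunov centre theorem [16] then gives a family of periodic orbits. Each passes through a real positive configuration depending smoothly on the amplitude and the traps.

The multipliers near $e^{-2\pi i\Omega_k/\Omega_1}$ have a definite symplectic signature and are separated from 1 and from the conjugate multipliers. The argument of Appendix B.1 therefore gives (H2), and (H3) persists by continuity.

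Now vary the traps by $\delta U_a=-u/n_a$ and $\delta U_b=u/n_b$, with $u$ of zero mean. At zero amplitude, the linear response of $\rho_b/n_b-\rho_a/n_a$ to $u$ is negative definite, by strict convexity. By the implicit function theorem, we can choose $u$ so that the two components have the same profile $\phi_0>0$ in the real configuration.

This profile is the nondegenerate mean-field ground state of the $a$ atoms in the trap $\nabla^2\phi_0/(2\phi_0)-g_{aa}\phi_0^2$. The pulse maps it to the required initial condition. ∎

Here the orbits form a smooth family. With $\Omega=2\pi/T$, the symmetry of $K$ gives

$$
\partial_e\varpi_\ell=(\partial_a-\partial_b+\varpi_\ell\,\partial_e)\ln\Omega .
$$

At small amplitude, the correction to $\Gamma_0$ is therefore present whenever $\Omega_1$ changes to first order as atoms are transferred from $b$ to $a$.

## VI. Conclusion and perspectives

We have derived the phase collapse of a periodically breathing mixture from its many-body dynamics, on the whole time scale $\sqrt N$. Three conserved quantities govern it: the two atom numbers and the energy. The Fock-state Hartree-Fock method omits the part of the energy fluctuations that is independent of the atom numbers, and Eq. (8) supplies the missing term.

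The proof requires bounded interactions and gives no rate of convergence. It does not cover the dilute Gross-Pitaevskii scaling in the continuum, or quasi-periodic and chaotic motions such as those a generic pulse may produce. For quasi-periodic motion we expect one additional contribution for each excited action.

## Appendix A: Expansion at finite times

We prove Lemma 1 by the standard fluctuation expansion [5–7]. Let $\mathcal N$ be the number operator of the fluctuations. The rotations $e^{-is_\varepsilon\hat N_\varepsilon}$ act exactly in both frames, so only the time evolution has to be expanded.

In case (b), substitute $\hat\psi\to\sqrt N\phi(t)+\hat\psi$. In case (a), use the identities of [6,13], valid for $y,y'\perp\phi$:

$$
a^\dagger(\phi)a(\phi)\to N-\mathcal N,\qquad
a^\dagger(y)a(\phi)\to a^\dagger(y)\sqrt{N-\mathcal N},\qquad
a^\dagger(y)a(y')\to a^\dagger(y)a(y'),
$$

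and expand the square roots. In that case we extend $X$ by zero and $U_N(S)$ by the identity on the sectors $\mathcal N>N$. These sectors contribute $O(N^{-\infty})$ on vectors having all moments of $\mathcal N$.

In the moving frame the terms of order $\sqrt N$ cancel by (2). Up to a scalar, the generator is

$$
H_2(t)+\kappa H_3(t)+\kappa^2R_N(t).
$$

Here $H_2$ generates the linearized flow, projected on $\phi(t)^\perp$ in case (a), and $H_3$ has degree at most three. Since $V$ is bounded, $H_2-d\Gamma(h)$, $H_3$ and $R_N$ are bounded relative to a fixed power of $\mathcal N+1$, uniformly in $N$.

Only the pair terms of $H_2$ fail to commute with $\mathcal N$, and their kernel is square integrable. By Gronwall's lemma, $U(t)$ propagates all moments of $\mathcal N$. Duhamel's formula,

$$
U_N(t)-U(t)=-i\int_0^tU_N(t,t')\,[\kappa H_3+\kappa^2R_N](t')\,U(t')\,dt',
$$

first gives strong convergence. Using that convergence in the integral gives the first part of (10), with $C=\int_0^t U^\dagger H_3U\,dt'$.

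The same substitutions in the fixed frame give the second part of (10), once we know that $\mathcal D\subset D(d\Gamma(h))$. To check this, include $(q_j+ip_j)/\sqrt2$ among the modes $b_k$. Then

$$
d\Gamma(h)=\sum_{k,l}\Big[\langle u_k,hu_l\rangle b_k^\dagger b_l+\langle v_k,hv_l\rangle b_kb_l^\dagger+\big(\langle u_k,hv_l\rangle b_k^\dagger b_l^\dagger+\text{h.c.}\big)\Big].
$$

By (H2), the second matrix is trace class and the third is Hilbert-Schmidt. On $g(p)|n\rangle$, the first involves only finitely many $l$, each with $u_l\in D(h)$. The resulting bound is a Schwartz seminorm of $g$. It is uniform under spectral truncation of $h$, which proves the domain statement.

## Appendix B: Floquet modes of the trapped mixture

Complexify the linearized equation in the frame rotating at the frequencies $\omega_\varepsilon$. For $Y=(y_+,y_-)$ it reads

$$
i\dot Y=[\mathbf h+\sigma_3B(t)]Y,\qquad \mathbf h=\mathrm{diag}(h-\omega,\,-h+\omega),\qquad\sigma_3=\mathrm{diag}(1,-1).
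$$

The operator $B(t)=O(\lambda)$ is the Hessian of the interaction energy:

$$
\langle Y,BY\rangle=\sum_\varepsilon\int W_\varepsilon\,(|y_{+\varepsilon}|^2+|y_{-\varepsilon}|^2)+\lambda\sum_{\varepsilon,\varepsilon'}g_{\varepsilon\varepsilon'}(\delta\rho_\varepsilon^*,\delta\rho_{\varepsilon'}).
$$

Here $W_\varepsilon>0$ is the mean-field potential and $\delta\rho_\varepsilon=\tilde\phi_\varepsilon^*y_{+\varepsilon}+\tilde\phi_\varepsilon y_{-\varepsilon}$. Thus $B$ is strictly positive. It is periodic and $C^1$ in norm, and $B-W$ is $C^1$ in the Hilbert-Schmidt norm. The propagator $\mathcal M(t,t')$ preserves the form $\langle Y,\sigma_3Y'\rangle$. We use the signature and positivity arguments of Krein's stability theory [17].

### 1. Spectral decomposition

Since $\mathcal M=e^{-2\pi i\mathbf h}+O(\lambda)$, its spectrum lies in small discs around $1$, $e^{\mp i\pi/4}$ and $e^{\mp3i\pi/4}$. The corresponding Riesz subspaces are mutually orthogonal for the conserved form.

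The subspace near 1 is symplectic and six-dimensional. It contains the three independent vectors $\xi_j$, which are fixed by $\mathcal M$ and satisfy $\sigma(\xi_j,\xi_k)=0$. Complete them to a symplectic basis with vectors $\eta_j$. Then $\sigma(\xi_k,\mathcal M\eta_j-\eta_j)=0$, so $\mathcal M\eta_j-\eta_j$ is a combination of the $\xi_k$. This gives the $(q,p)$ part of (5), and $K$ is symmetric because $\mathcal M$ is symplectic.

Let $\Pi_+$ be the Riesz projection for the discs around $e^{-i\pi/4}$ and $e^{-3i\pi/4}$. It is within $O(\lambda)$ of the projection on the upper-component ladder states. On its range the conserved form is therefore an equivalent scalar product, for which $\mathcal M$ is unitary. The remaining subspace is the conjugate of this one.

All exponents are close to $\pi/4$ or $3\pi/4$. A sum of two is close to $\pi/2$, $\pi$ or $3\pi/2$. A signed sum of three is close to an odd multiple of $\pi/4$. The nonresonance conditions of (H3) follow.

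### 2. Completeness

The potential $W$ is dominated, for all $t$, by a bounded function $\beta(r)$ tending to zero at infinity. For $y=\sum_jy_jw_j$ in one ladder, the integer level spacing gives

$$
\int_0^{2\pi}\|\beta e^{-iht}y\|^2dt=2\pi\sum_j|y_j|^2\|\beta w_j\|^2 .
$$

On any fixed interval, the high eigenfunctions $w_j$ are asymptotically sinusoids of constant amplitude. They are normalized and the interval is arbitrary, so this amplitude tends to zero. Hence $\|\beta w_j\|\to0$.

Duhamel's formula now shows that $\mathcal M-e^{-2\pi i\mathbf h}$ is compact. On the range of $\Pi_+$, the spectrum thus consists of isolated eigenvalues of finite multiplicity and the two points $z_\varepsilon=e^{-2\pi i(c_\varepsilon-\omega_\varepsilon)}$.

These two points are not eigenvalues. Otherwise there would be a nonzero periodic solution of

$$
\mathcal KY=-\sigma_3BY,\qquad\mathcal K=\mathbf h-(c_\varepsilon-\omega_\varepsilon)-i\partial_t .
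$$

The kernel of $\mathcal K$ consists of upper components only, and the rest of its spectrum is at distance at least $1/16$ from zero. Write $Y=Y_0+Y_1$, with $Y_0\in\ker\mathcal K$ and $Y_1$ orthogonal to it. Then $\langle Y_0,BY\rangle=0$ and $\|Y_1\|\le16\|BY\|$, so

$$
\langle Y,BY\rangle=\langle Y_1,BY\rangle\le16\|BY\|^2\le16\|B\|\,\langle Y,BY\rangle .
$$

For small $\lambda$, strict positivity forces $Y=0$. The eigenvectors $(u_k,v_k^*)$ therefore form a basis of the range of $\Pi_+$, orthonormal for the conserved form, with finite multiplicities. This gives (4), (5) and the rest of (H3).

### 3. Regularity

Differentiating the equation in time shows that $\mathcal M$ preserves $D(\mathbf h)$ and that

$$
[\mathbf h+\sigma_3B(0),\mathcal M]=\int_0^{2\pi}\mathcal M(2\pi,t)\,\sigma_3\dot B(t)\,\mathcal M(t,0)\,dt .
$$

Thus $[\mathbf h,\mathcal M]$ is bounded. Both this commutator and $\mathcal M$ have Hilbert-Schmidt off-diagonal blocks, since $B$ and $\dot B$ do. These properties pass to the resolvent $\mathcal R$, by $[\mathbf h,\mathcal R]=-\mathcal R[\mathbf h,\mathcal M]\mathcal R$ and the same identity with $\sigma_3$ in place of $\mathbf h$. They therefore pass to all Riesz projections.

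A finite-rank projection preserving the dense subspace $D(\mathbf h)$ has its range in that subspace. Hence $\eta_j,u_k,v_k\in D(h)$.

Finally, let $\mathsf u,\mathsf v:\ell^2\to\mathfrak h$ have the columns $u_k$ and $v_k^*$. The lower left block of $\Pi_+$ is $\mathsf a=\mathsf v\mathsf u^\dagger$. Both $\mathsf a$ and $(h-\omega)\mathsf a+\mathsf a(h-\omega)$ are Hilbert-Schmidt. Since $h$ is bounded below, $h\mathsf a$ is Hilbert-Schmidt too. As $\mathsf u^\dagger\mathsf u=1+\mathsf v^\dagger\mathsf v\ge1$, we have $\mathsf v=\mathsf a\,\mathsf u(\mathsf u^\dagger\mathsf u)^{-1}$. It follows that $\sum_k(\|v_k\|^2+\|hv_k\|^2)<\infty$, which completes (H2).
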